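# A SHORT PROOF OF AVERAGING FOR HAMILTONIAN FLOWS WITH AN ERGODIC COMPONENT

Claude

*Autonomous unpublished manuscript*

We study Brownian motion on $\mathbb T^2$ with a large incompressible drift whose flow has an ergodic component of positive area. Dolgopyat and Koralov proved that the projection of this process to the graph of stream lines converges to a diffusion which is sticky at the vertex representing that component. We give a short proof of their theorem, valid for every irrational rotation number and every initial point. It uses no stopping times, exit time estimates or boundary layers. Test functions for the martingale problem are obtained from the resolvent equation, and their uniform convergence follows from weak compactness and one truncation estimate.

**1. Introduction.** Let $X_t^\varepsilon$, $0<\varepsilon\le1$, be the diffusion on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ governed by

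$$dX_t^\varepsilon=\frac1\varepsilon v(X_t^\varepsilon)\,dt+dW_t, \tag{1}$$

where $v$ is a smooth divergence-free field and $W_t$ is a planar Brownian motion independent of $X_0^\varepsilon$. Its generator is $L^\varepsilon=\frac12\Delta+\varepsilon^{-1}v\cdot\nabla$. We write

$$v=(-H'_{x_2},H'_{x_1}),\qquad H(x)=H_0(x)+\alpha x_1+\beta x_2,$$

with $H_0$ periodic. Throughout, the critical points of $H$ are nondegenerate and the rotation number $\rho=\alpha/\beta$ is irrational.

By a theorem of Arnold [1], the torus then contains finitely many domains, bounded by separatrices, in which every trajectory of $v$ is closed or tends to a critical point. These are the periodic components. On the complement $\mathcal E$ of their closures, the flow is ergodic with respect to area.

As in [7], we begin with a single periodic component $U$ containing a single critical point $M$, which we may take to be a maximum. Thus $U$ is a disc, and $\gamma=\partial U=\partial\mathcal E$ is a separatrix loop through a saddle point $A$. Fix a branch of $H$ on $\mathrm{Cl}(U)$, and put $s_*=H(M)-H(A)$ and $I=[0,s_*]$. Define the Lipschitz function $h:\mathbb T^2\to I$ by

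$$h=H-H(A)\ \text{ in }U,\qquad h=0\ \text{ outside }U.$$

For $0<s<s_*$, the level set $\gamma(s)=\{h=s\}$ is a closed trajectory. Let

$$T(s)=\int_{\gamma(s)}\frac{dl}{|\nabla H|},\qquad P(s)=\int_{\gamma(s)}|\nabla H|\,dl,\qquad P(0)=\int_\gamma|\nabla H|\,dl. \tag{2}$$

The averaged operator is

$$Lf(s)=\frac1{2T(s)}\left(P(s)f''(s)+f'(s)\int_{\gamma(s)}\frac{\Delta H}{|\nabla H|}\,dl\right). \tag{3}$$

Let $D(\mathcal L)$ be the set of $f\in C(I)$ such that:

(a) $f\in C^2((0,s_*))$;

(b) $Lf$ extends to a continuous function on $I$, denoted by $\mathcal Lf$;

(c) the limit $f'(0)=\lim_{s\to0}f'(s)$ exists and satisfies the gluing condition

$$P(0)f'(0)=2\operatorname{Area}(\mathcal E)\,\mathcal Lf(0). \tag{4}$$

The operator $\mathcal L$ generates a strongly continuous contraction semigroup on $C(I)$, which corresponds to a Markov process $Y_t$ with continuous paths [14]. Consequently ([9], Chapter 4, Theorem 4.1), for each initial distribution, the law of $Y$ is the only law on $C([0,\infty),I)$ under which $f(y_t)-\int_0^t\mathcal Lf(y_r)\,dr$ is a martingale for all $f\in D(\mathcal L)$.

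THEOREM 1. *Suppose that the distribution of $h(X_0^\varepsilon)$ converges weakly to $\nu$ as $\varepsilon\to0$. Then the law of $Y_t^\varepsilon=h(X_t^\varepsilon)$ on $C([0,\infty),I)$ converges weakly to the law of the process with generator $\mathcal L$ and initial distribution $\nu$.*

In particular, $X_0^\varepsilon$ may be any fixed point of the torus or have any fixed distribution.

In Section 2 we deduce the theorem from two lemmas. The first is an integration by parts formula for first integrals of $v$, proved in Section 3. This is the only place where ergodicity and the gluing condition are needed. The second is an elliptic estimate whose constant does not depend on the drift, proved in Section 4. The Appendix treats any number of periodic components and critical points. Besides the facts quoted above, we use only textbook results on stochastic calculus, Sobolev spaces and smooth elliptic equations.

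When $H$ is periodic, averaging on a graph is due to Freidlin and Wentzell [11, 12]. Theorem 1 was conjectured by Freidlin. Dolgopyat and Koralov [7] proved it for $\rho$ whose partial quotients satisfy $a_n\le n^2$ for large $n$, and Sowers [16] treated numbers that are very well approximated by rationals. Dolgopyat and Koralov [8] later removed the arithmetic condition and extended the result to compact surfaces. Thus the statement is known, and our contribution is the proof. The argument of [7] divides the trajectory into excursions from $\gamma$. It requires their asymptotic durations, mixing of the chain of their endpoints, and a bound on the exit time from $\mathcal E$. To our knowledge, the other proofs also rely on excursions or on boundary layer constructions.

The tools used below have their own history. Perturbing the test functions in a martingale problem is a standard method [9]. The role of Sobolev first integrals in large drift limits is known from Berestycki, Hamel and Nadirashvili [4] and from Constantin, Kiselev, Ryzhik and Zlatoš [6]; see Mori, Sintavanuruk and Van [15] for a recent application to stationary densities. The estimate of Section 4 uses Stampacchia's truncation method [17]. Supremum bounds independent of an incompressible drift appear in Berestycki, Kiselev, Novikov and Ryzhik [5]. Ishii and Souganidis [13] gave a PDE treatment of averaging in the plane.

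Closest to our approach is the Dirichlet form method of Barret and von Renesse [3], corrected and extended by Barret and Raimond [2]; see also Franke and Sheu [10]. There, as here, the antisymmetric drift term disappears on first integrals. That method works in $L^2$, and convergence in $L^2$ does not by itself control a prescribed initial point. It also requires, in [2], a proof that the limiting form is regular. We avoid both issues by starting from $f\in D(\mathcal L)$ and applying the truncation to the *difference* between a solution of the resolvent equation and $f\circ h$.

**2. Proof of the main theorem.** Integrals with no indicated domain are taken over $\mathbb T^2$ with respect to area, and $\|\cdot\|_p$ is the norm in $L^p(\mathbb T^2)$. Given $f\in D(\mathcal L)$, we write

$$F=f\circ h,\qquad G=(\mathcal Lf)\circ h.$$

Both functions are continuous on the torus. The theorem reduces to the following statement.

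LEMMA 2.1. *For every $f\in D(\mathcal L)$ there are functions $u^\varepsilon\in C^\infty(\mathbb T^2)$ such that*

$$\|u^\varepsilon-F\|_\infty+\|L^\varepsilon u^\varepsilon-G\|_\infty\to0\qquad\text{as }\varepsilon\to0. \tag{5}$$

PROOF OF THEOREM 1. We first check tightness. Given $\delta>0$, take $\chi\in C^\infty(\mathbb R)$ which vanishes near zero and satisfies $|\chi(s)-s|\le\delta$ on $I$. Then $\chi\circ h$ is smooth and $v\cdot\nabla(\chi\circ h)=0$, so Itô's formula gives

$$d\chi(Y_t^\varepsilon)=\tfrac12\Delta(\chi\circ h)(X_t^\varepsilon)\,dt+\nabla(\chi\circ h)(X_t^\varepsilon)\cdot dW_t.$$

The coefficients are bounded independently of $\varepsilon$. Hence $\mathbb E|\chi(Y_t^\varepsilon)-\chi(Y_r^\varepsilon)|^4\le C_\delta|t-r|^2$ for $|t-r|\le1$, and the family $\chi(Y^\varepsilon)$ is tight by Kolmogorov's criterion. The modulus of continuity of $Y^\varepsilon$ exceeds that of $\chi(Y^\varepsilon)$ by at most $2\delta$. Since $\delta$ is arbitrary and $I$ is compact, the family $Y^\varepsilon$ is tight.

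Now let $f\in D(\mathcal L)$ and $0\le t_1<t_2$. Let $\Psi$ be a bounded continuous functional on $C([0,\infty),I)$ that depends only on the path up to time $t_1$. By Itô's formula, $u^\varepsilon(X_t^\varepsilon)-\int_0^tL^\varepsilon u^\varepsilon(X_r^\varepsilon)\,dr$ is a martingale. Together with (5), this yields

$$\mathbb E\left[\Psi(Y^\varepsilon)\left(f(Y_{t_2}^\varepsilon)-f(Y_{t_1}^\varepsilon)-\int_{t_1}^{t_2}\mathcal Lf(Y_r^\varepsilon)\,dr\right)\right]\to0.$$

The expression in brackets is a bounded continuous functional of $Y^\varepsilon$. Therefore every limit law solves the martingale problem for $\mathcal L$ with initial distribution $\nu$, and uniqueness completes the proof. $\square$

To prove Lemma 2.1, we work in the Sobolev space $\mathcal H=W^{1,2}(\mathbb T^2)$, with $\|\psi\|_{\mathcal H}^2=\|\psi\|_2^2+\|\nabla\psi\|_2^2$. A function $\Phi\in\mathcal H$ is called a *first integral* if $v\cdot\nabla\Phi=0$ almost everywhere. Since $\operatorname{div}v=0$,

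$$\int(v\cdot\nabla w)\psi=-\int w\,(v\cdot\nabla\psi),\qquad w,\psi\in\mathcal H. \tag{6}$$

The bilinear form of the operator $1-L^\varepsilon$ is

$$B^\varepsilon(w,\psi)=\int\left(w\psi+\frac12\nabla w\cdot\nabla\psi-\frac1\varepsilon(v\cdot\nabla w)\psi\right).$$

The next two lemmas are proved in Sections 3 and 4, respectively.

LEMMA 2.2. *If $f\in D(\mathcal L)$, then $F$ is a Lipschitz first integral. Moreover, every bounded first integral $\Phi$ satisfies*

$$\int\left(G\Phi+\frac12\nabla F\cdot\nabla\Phi\right)=0. \tag{7}$$

LEMMA 2.3. *There is an absolute constant $C$ with the following property. If $\varepsilon,K>0$ and $w$ is a Lipschitz function such that*

$$|B^\varepsilon(w,\psi)|\le K\int(|\psi|+|\nabla\psi|)\qquad\text{for all }\psi\in\mathcal H, \tag{8}$$

*then*

$$\|w\|_{\mathcal H}\le CK,\qquad\|w\|_\infty\le CK^{4/5}\|w\|_1^{1/5}. \tag{9}$$

PROOF OF LEMMA 2.1. Choose $r^\varepsilon$ with $\|r^\varepsilon\|_\infty\le\varepsilon$ so that $F-G+r^\varepsilon$ is smooth. By (6), the form $B^\varepsilon$ is coercive. The Lax–Milgram theorem and elliptic regularity thus give a smooth solution of

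$$u^\varepsilon-L^\varepsilon u^\varepsilon=F-G+r^\varepsilon. \tag{10}$$

Put $w^\varepsilon=u^\varepsilon-F$. Then $L^\varepsilon u^\varepsilon-G=w^\varepsilon-r^\varepsilon$, so we only have to show that $\|w^\varepsilon\|_\infty\to0$.

Multiply (10) by $\psi\in\mathcal H$, integrate, and subtract $B^\varepsilon(F,\psi)$. Since $v\cdot\nabla F=0$, the result is

$$B^\varepsilon(w^\varepsilon,\psi)=\int r^\varepsilon\psi-\int\left(G\psi+\frac12\nabla F\cdot\nabla\psi\right). \tag{11}$$

As $F$ is Lipschitz, $w^\varepsilon$ satisfies (8) with $K=1+\|G\|_\infty+\|\nabla F\|_\infty$. By (9), the family $w^\varepsilon$ is bounded both in $\mathcal H$ and in $L^\infty$. By Rellich's theorem, every sequence $\varepsilon\to0$ has a subsequence along which $w^\varepsilon$ converges, weakly in $\mathcal H$ and strongly in $L^2$, to a bounded function $\Phi$.

Multiplying (11) by $\varepsilon$ and passing to the limit, we find that $\int(v\cdot\nabla\Phi)\psi=0$ for all $\psi\in\mathcal H$. Thus $\Phi$ is a first integral. Now take $\psi=\Phi$ in (11). By (6), the term containing $1/\varepsilon$ is zero for every $\varepsilon$. Passing to the limit and using (7), we obtain

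$$\int\left(\Phi^2+\frac12|\nabla\Phi|^2\right)=-\int\left(G\Phi+\frac12\nabla F\cdot\nabla\Phi\right)=0.$$

Hence $\Phi=0$, and so $\|w^\varepsilon\|_1\to0$ as $\varepsilon\to0$. The second inequality in (9) now gives $\|w^\varepsilon\|_\infty\to0$. $\square$

**3. First integrals and the gluing condition.** This section contains the proof of Lemma 2.2. We start by describing the first integrals.

LEMMA 3.1. *Every first integral $\Phi$ is equal almost everywhere to $\varphi\circ h$, where $\varphi$ is absolutely continuous on each compact subinterval of $[0,s_*)$.*

PROOF. Near a noncritical point, complete a branch of $H$ to smooth coordinates $(H,\theta)$ ranging over a small rectangle. In these coordinates $v$ is a nonvanishing multiple of $\partial_\theta$, so $\partial_\theta\Phi=0$. Hence, in the rectangle, $\Phi$ agrees almost everywhere with a function of $H$ alone. This function belongs to $W^{1,2}$ of an interval, so it may be taken absolutely continuous.

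These local versions agree on overlaps. They define a version of $\Phi$ which is continuous away from the critical points and constant along trajectories. By ergodicity and continuity, it equals a constant $\varphi(0)$ on $\mathcal E$, and therefore also on $\gamma\setminus\{A\}$. On each closed trajectory $\gamma(s)$ it equals a constant $\varphi(s)$. The local description at a point of $\gamma(s)$, or of $\gamma\setminus\{A\}$ if $s=0$, shows that $\varphi$ is absolutely continuous near $s$. $\square$

PROOF OF LEMMA 2.2. Let $U(s)=\{h>s\}$ for $0\le s<s_*$. The outward normal to $U(s)$ is $-\nabla H/|\nabla H|$, so the divergence theorem gives

$$P(s)=-\int_{U(s)}\Delta H. \tag{12}$$

In particular, the positive function $P$ is continuous on $[0,s_*)$. By the coarea formula, $P'(s)=\int_{\gamma(s)}\Delta H\,|\nabla H|^{-1}dl$ for $0<s<s_*$. Thus (3) can be written as

$$(Pf')'=2T\,Lf. \tag{13}$$

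Let us show that $f'$ is bounded. Put $Q(s)=\int_{U(s)}G$. Then $Q'=-T\,Lf$, again by the coarea formula, and (13) implies that

$$f'=\frac cP-\frac{2Q}P$$

for some constant $c$. Since $M$ is a nondegenerate maximum, as $s\to s_*$ we have $\operatorname{Area}(U(s))=O(s_*-s)$ and, by (12),

$$\frac{P(s)}{\operatorname{Area}(U(s))}\to-\Delta H(M)>0.$$

It follows that $Q/P$ is bounded and that $P(s)=O(s_*-s)$. In particular, $1/P$ is not integrable near $s_*$. As $f$ is bounded, we must have $c=0$, so $f'$ is bounded.

Consequently $F$ is Lipschitz. Its gradient is $f'(h)\nabla H$ in $U\setminus\{M\}$ and zero in $\mathcal E$, so $F$ is a first integral.

Finally, let $\Phi=\varphi\circ h$ be a bounded first integral. For $0<s_1<s_2<s_*$, the coarea formula and (13) give

$$\frac12\int_{\{s_1<h<s_2\}}\nabla F\cdot\nabla\Phi=\frac12\int_{s_1}^{s_2}Pf'\varphi'\,ds=\frac12\Big[Pf'\varphi\Big]_{s_1}^{s_2}-\int_{\{s_1<h<s_2\}}G\Phi. \tag{14}$$

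Let $s_1\to0$ and $s_2\to s_*$. The boundary term at $s_2$ tends to zero, because $P(s_2)\to0$ while $f'\varphi$ is bounded. By (4), the term at $s_1$ tends to

$$-\tfrac12P(0)f'(0)\varphi(0)=-\operatorname{Area}(\mathcal E)\,\mathcal Lf(0)\,\varphi(0)=-\int_{\mathcal E}G\Phi.$$

Since $\nabla F=0$ in $\mathcal E$ and $\gamma$ has zero area, the limit of (14) is (7). $\square$

**4. Estimate on the supremum norm.** It remains to prove Lemma 2.3. The only property of $v$ needed here is (6).

PROOF OF LEMMA 2.3. Dividing $w$ by $K$, we may assume that $K=1$. For $t\ge0$, let

$$\psi_t=\max(w-t,0),\qquad\mu(t)=\operatorname{Area}\{w>t\},\qquad m(t)=\int\psi_t=\int_t^\infty\mu(r)\,dr.$$

Almost everywhere, $\nabla\psi_t=\nabla w$ on $\{w>t\}$, while $\psi_t$ and $\nabla\psi_t$ vanish outside this set. Hence $\int(v\cdot\nabla w)\psi_t=\int(v\cdot\nabla\psi_t)\psi_t$, which is zero by (6). Also, $w\psi_t\ge\psi_t^2$. By (8) and the Cauchy–Schwarz inequality,

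$$\tfrac12\|\psi_t\|_{\mathcal H}^2\le B^\varepsilon(w,\psi_t)\le\int(|\psi_t|+|\nabla\psi_t|)\le\sqrt{2\mu(t)}\,\|\psi_t\|_{\mathcal H}.$$

Therefore

$$\|\psi_t\|_{\mathcal H}\le\sqrt{8\mu(t)}. \tag{15}$$

Applying this with $t=0$ to $w$ and to $-w$ proves the first inequality in (9).

Hölder's inequality, the embedding $\mathcal H\subset L^4(\mathbb T^2)$ and (15) give

$$m(t)\le\mu(t)^{3/4}\|\psi_t\|_4\le c_0\,\mu(t)^{5/4},$$

where $c_0$ is an absolute constant. Suppose that $\max w>0$. On $[0,\max w)$ the function $m$ is positive and Lipschitz, with $m'=-\mu$ almost everywhere. Thus, almost everywhere on this interval,

$$(m^{1/5})'=-\tfrac15m^{-4/5}\mu\le-\tfrac15c_0^{-4/5}.$$

Integration yields

$$\max w\le5c_0^{4/5}m(0)^{1/5}\le5c_0^{4/5}\|w\|_1^{1/5}.$$

This bound is trivial if $\max w\le0$, and it applies equally to $-w$. $\square$

This completes the proof of Theorem 1.

# APPENDIX

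**A.1. The case of several periodic components.** We now allow any number of periodic components, each with any number of critical points. The closed trajectories fill finitely many open annuli $V_j$. On $V_j$, a branch of $H$ ranges over the interior of a segment $I_j$, and its level sets are single trajectories. The complement of $\bigcup_jV_j$ consists of $\mathcal E$, the critical points and finitely many separatrices.

Collapse each closed trajectory, and each connected component of this complement, to a point. This gives a finite graph $\mathbb G$ with edges $I_j$ and a Lipschitz projection $h:\mathbb T^2\to\mathbb G$. A vertex $O$ is called *exterior* if $h^{-1}(O)$ is an extremum of $H$, and *interior* otherwise.

Define $T_j$, $P_j$ and $L_j$ on each edge by (2) and (3). We write $j\sim O$ if $I_j$ ends at $O$. When $O$ is interior, $P_j$ has a limit $p_{Oj}>0$ at that end, namely the integral of $|\nabla H|$ over the corresponding boundary component of $V_j$. Let $D(\mathcal L)$ be the set of $f\in C(\mathbb G)$ such that:

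(a) $f$ is of class $C^2$ inside each edge;

(b) the functions $L_jf$ extend to a single continuous function $\mathcal Lf$ on $\mathbb G$;

(c) at each interior vertex $O$, the derivative of $f$ along each edge $I_j$ with $j\sim O$, taken in the direction away from $O$, has a limit $D_jf(O)$, and

$$\sum_{j\sim O}p_{Oj}D_jf(O)=2\operatorname{Area}(h^{-1}(O))\,\mathcal Lf(O). \tag{16}$$

The area in (16) equals $\operatorname{Area}(\mathcal E)$ at one vertex. At the others it is zero, and (16) is the Freidlin–Wentzell gluing condition. Again $\mathcal L$ generates a strongly continuous contraction semigroup on $C(\mathbb G)$ corresponding to a Markov process with continuous paths [11], so its martingale problem has a unique solution for each initial distribution. The following statement includes Theorem 2 of [7] and the extension indicated at the end of that paper.

THEOREM 2. *Suppose that the distribution of $h(X_0^\varepsilon)$ converges weakly to $\nu$ as $\varepsilon\to0$. Then the law of $h(X_t^\varepsilon)$ on $C([0,\infty),\mathbb G)$ converges weakly to the law of the process with generator $\mathcal L$ and initial distribution $\nu$.*

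PROOF. Only tightness and Lemma 2.2 depend on the shape of the graph, so it suffices to verify these.

(I) Embed $\mathbb G$ in a Euclidean space. Each coordinate function is a uniform limit of functions $\chi\in C(\mathbb G)$ which are smooth on the edges and constant near every vertex. For such $\chi$, the function $\chi\circ h$ is a smooth first integral. The argument of Section 2 then gives tightness of each coordinate of $h(X^\varepsilon)$, and hence of $h(X^\varepsilon)$.

(II) Let $f\in D(\mathcal L)$. Its derivative is bounded near the interior vertices by (c). Near an exterior vertex, the argument following (13) applies, with $-H$ in place of $H$ at a minimum. It shows that $f'$ is bounded and $P_j\to0$ there. Thus $F=f\circ h$ is a Lipschitz first integral.

(III) Let $\Phi$ be a bounded first integral. As in Lemma 3.1, take the version which is continuous away from the critical points, constant on trajectories and constant on $\mathcal E$. On $V_j$ it is a locally absolutely continuous function $\varphi_j$ of $H$.

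This version extends continuously to each saddle point $A$. Indeed, choose Morse coordinates on a small square, so that $H=H(A)+y_1y_2$. In a given quadrant, each level curve $y_1y_2=s\ne0$ is an arc of a trajectory. As $s\to0$, its endpoints tend to noncritical points on the two separatrices bounding the quadrant. Hence $\Phi$ has the same value on these two separatrices, and tends to that value as $y\to0$ within the quadrant. Adjacent quadrants share a separatrix, so the four limits coincide.

If $O$ is an interior vertex, $\Phi$ is therefore continuous on the connected set $h^{-1}(O)$ and takes finitely many values there. So it equals a constant $\varphi(O)$ on this set, and $\varphi_j$ tends to $\varphi(O)$ at $O$ whenever $j\sim O$.

Now apply (14) on each edge, let $s_1$ and $s_2$ tend to its endpoints, and sum over the edges. By (II), the exterior vertices contribute nothing. We obtain

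$$\frac12\int\nabla F\cdot\nabla\Phi=-\sum_j\int_{V_j}G\Phi-\frac12\sum_{O\text{ interior}}\varphi(O)\sum_{j\sim O}p_{Oj}D_jf(O).$$

By (16), the right-hand side equals $-\int G\Phi$. This is (7), so Lemma 2.2 holds in the general case. $\square$
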